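\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{SDPThm}[Thm]{Semidirect product theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Crlr}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\PGL}{PGL}

\title{Function fields of semidirect product algebras\\ by a change of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Amitsur's conjecture predicts that a central simple algebra $A$ and its
powers $A^l$, for $l$ prime to the degree, have birational Severi-Brauer
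varieties. Krashen proved this for certain $l$ when $A$ has a maximal
subfield whose Galois closure has group $C_n \rtimes C_m$.

We give a short proof of his theorem. Over the Galois closure, one monomial
change of coordinates shows that the two function fields are the same field.
The proof needs no assumption on roots of unity, on the primality of $n$, or
on $\gcd(m,n)$. In particular it applies to dihedral groups of order $2n$ for
every $n$, over every field.
\end{abstract}

\section{Introduction}

Throughout, $F$ is an arbitrary field and $n$ is a positive integer. If $A$ is
a central simple $F$-algebra of degree $n$, then $V(A)$ is its Severi-Brauer
variety, whose points are the $n$-dimensional left ideals, and $F(A)$ is the
function field of $V(A)$. (To work with right ideals, replace each algebra by
its opposite.) For $l \in \Z$, we let $A^l$ be the algebra of degree $n$ with
Brauer class $l[A]$.

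\begin{Conj}[Amitsur \cite{Am}]
Two central simple $F$-algebras of equal degree have $F$-isomorphic function
fields exactly when their classes generate the same subgroup of $\Br(F)$.
\end{Conj}

The necessity of the condition is due to Amitsur. Its sufficiency amounts to
the assertion that $F(A) \cong F(A^l)$ for all $l$ prime to $n$. Amitsur
proved this for cyclic algebras, Roquette \cite{Roq} for solvable crossed
products, and Koll\'ar \cite{Ko25} for all algebras whose degree is not a
prime power. This note is about a theorem of Krashen \cite{Kr}, which allows
prime power degree and a maximal subfield that is not Galois.

\begin{Def} \label{setup}
Let $E/F$ be a Galois extension with group
$G = \langle\sigma\rangle \rtimes \langle\tau\rangle$, where $\sigma$ has
order $n$, $\tau$ has order $m$, and $\tau\sigma\tau^{-1} = \sigma^r$. Put
$K = E^{\tau}$, so that $[K:F] = n$. A \emph{semidirect product algebra} for
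these data is a central simple $F$-algebra $A$ of degree $n$ which admits an
$F$-embedding $\iota : K \to A$.
\end{Def}

\begin{SDPThm} \label{main}
Let $A$ be as in Definition \ref{setup}. Consider the ring
\[
S = \Z[\rho]/(1 + \rho + \cdots + \rho^{n-1}),
\]
with the automorphism $\tau : \rho \mapsto \rho^r$ and the homomorphism
$\overline{\epsilon} : S \to \Z/n\Z$, $\rho \mapsto \overline{1}$. If
$\overline{l} \in \overline{\epsilon}\big((S^*)^{\tau}\big)$, then $F(A)$ and
$F(A^l)$ are isomorphic over $F$.
\end{SDPThm}

In \cite{Kr} it is assumed in addition that $\gcd(m,n) = 1$, that
$\langle\tau\rangle$ acts faithfully on $\langle\sigma\rangle$, and that $n$ is
prime or $F$ contains a primitive $n$th root of unity. We use none of these
assumptions. The proof is in Section \ref{proof}. Here is the resulting form
of Krashen's corollary on dihedral algebras.

\begin{Crlr}
Let $A$ be as in Definition \ref{setup}, with $G$ dihedral of order $2n$. Then
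$F(A) \cong F(A^l)$ for every $l$ prime to $n$. For odd $n$, it is enough to
assume that $A$ has degree $n$ and is split by $E$.
\end{Crlr}

\begin{proof}
Here $r = -1$. After adding a multiple of $n$, we may take $l = 2k+1$ with
$k \geq 0$. The element $\alpha = \rho^{-k} + \cdots + \rho^{k}$ is fixed by
$\tau$, and $\overline{\epsilon}(\alpha) = \overline{l}$. It is a unit, for if
$l' > 0$ and $ll' \equiv 1 \pmod n$, then in $S$ we have
\[
\alpha \cdot \rho^k \big(1 + \rho^l + \cdots + \rho^{(l'-1)l}\big)
= 1 + \rho + \cdots + \rho^{ll'-1} = 1 .
\]
So the theorem applies. If $n$ is odd and $E$ splits $A$, then the index of
$A_K$ divides both $n$ and $[E:K] = 2$. Thus $K$ splits $A$, and having degree
$n$, it embeds in $A$.
\end{proof}

\begin{Rem}
The idea of turning a unit of $S$ into a monomial map is Krashen's, and his is
the only earlier proof of the whole theorem that we know. He works over
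$L = E^{\sigma}$, where $A_L$ is a cyclic algebra $(E/L,\sigma,b)$, and
identifies an open part of $V(A_L)$ with the variety $N_{E/L}(x) = b$. To return to
$F$, he normalizes $b$, constructs actions of $\tau$ on $A_L$ and $A_L^l$,
computes the induced actions on the norm varieties, and checks that his maps
commute with them.

The other close antecedent is C-Ramachandran's proof of the cyclic case
\cite{CR}. She writes down the Galois actions for $A$ and $A^l$ on two
projective spaces, and solves for coefficients which make a monomial map
between them equivariant.

We avoid these computations by never writing down an action for $A^l$. We take
the span of $n$ monomials of degree $l$ in the coordinates for $A$, and give it
the action it inherits. Equivariance is then automatic, and the Brauer class
is read off from the degree. The description of $F(A)$ as a fixed field is
classical (see \cite{Roq} and \cite[Ch.~13]{Sa}). So is the principle that a
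Galois-stable linear system of degree $l$ has class $l[A]$; see \cite{Ko16}
for its geometric form.
\end{Rem}

\section{Preliminaries}

\subsection{Descent and twisted actions}

We recall the usual dictionary between algebras, factor sets and Severi-Brauer
varieties. In this subsection $E/F$ may be any finite Galois extension, with
group $G$.

\begin{Def}
A \emph{twisted action} of $G$ on a nonzero finite dimensional $E$-vector space
$X$ is a family of additive bijections $u_g : X \to X$ such that
\[
u_g(\lambda x) = g(\lambda)\, u_g(x), \qquad u_g u_h = c(g,h)\, u_{gh}
\]
for all $\lambda \in E$, $x \in X$ and $g,h \in G$, where $c(g,h) \in E^*$. The
function $c$ is called its \emph{factor set}.
\end{Def}

Given such an action, $G$ acts on $\End_E(X)$ through conjugation by the $u_g$.
Write $A_X = \End_E(X)^G$.

Let $E(X)$ be the field of fractions of the symmetric algebra $\Sym X$, and let
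$E(X)_d$ consist of the quotients of homogeneous elements whose degrees differ
by $d$. Each $u_g$ extends to an automorphism of the field $E(X)$ which acts as
$g$ on $E$. The $E$-automorphism $u_g u_h u_{gh}^{-1}$ multiplies $X$ by
$c(g,h)$, so for every $d \in \Z$,
\begin{equation} \label{degree}
u_g u_h = c(g,h)^d\, u_{gh} \quad \text{on } E(X)_d .
\end{equation}
In particular $G$ acts on the field $E(X)_0$. If $x_0, \ldots, x_{n-1}$ is a
basis of $X$, this field is $E(x_1/x_0, \ldots, x_{n-1}/x_0)$.

\begin{Prop}[{\cite[Ch.~X, \S\S 5, 6]{Se}, \cite[\S\S 2.4, 4.4, 5.2]{GS}}]
\label{dictionary}
\leavevmode
\begin{enumerate}
\item[(a)] $A_X$ is a central simple $F$-algebra of degree $\dim_E X$. Its
class corresponds to that of $c$ under the group isomorphism
$\Br(E/F) \cong H^2(G,E^*)$.
\item[(b)] Every central simple $F$-algebra split by $E$ is isomorphic to some
$A_X$.
\item[(c)] $F(A_X) \cong (E(X)_0)^G$ over $F$.
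\end{enumerate}
\end{Prop}

To match this with the references, choose a basis of $X$ and write
$u_g = U_g \circ g$ with $U_g$ a matrix. The $U_g$ form a $1$-cocycle in
$\PGL_n(E)$, where $n = \dim_E X$, and every such cocycle arises in this way.
The algebra $A_X$ is the associated twist of the matrix algebra, and
$c(g,h) = U_g\, g(U_h)\, U_{gh}^{-1}$ is the image of the cocycle under the
connecting map. This gives (a) and (b). For (c), the $n$-dimensional left
ideals of $\End_E(X)$ are the annihilators of the hyperplanes of $X$, and
conjugation by $u_g$ moves the hyperplanes by $u_g$. Hence
$V(A_X)_E = \Proj \Sym X$, with the Galois action induced by the $u_g$, and one
takes invariants in its function field $E(X)_0$.

\subsection{A group ring computation}

Let $\Lambda = \Z[\rho]/(\rho^n - 1)$, with $\tau(\rho) = \rho^r$. Let
$\epsilon : \Lambda \to \Z$ be the augmentation $\rho \mapsto 1$. Its kernel
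$I$ has $\Z$-basis $\rho^i - 1$, $1 \leq i \leq n-1$. Put
$N = 1 + \rho + \cdots + \rho^{n-1}$. Since $fN = \epsilon(f)N$ for
$f \in \Lambda$, we have $S = \Lambda/\Z N$ and $NI = 0$.

\begin{Lem} \label{lift}
If $\overline{l} \in \overline{\epsilon}\big((S^*)^{\tau}\big)$, there is
$a \in \Lambda$ such that
\[
\epsilon(a) = l, \qquad \tau(a) = a, \qquad aI = I .
\]
\end{Lem}

\begin{proof}
Choose $\alpha \in (S^*)^{\tau}$ with
$\overline{\epsilon}(\alpha) = \overline{l}$. The lifts of $\alpha$ to
$\Lambda$ form a coset of $\Z N$, and $\epsilon(N) = n$, so exactly one lift
$a$ has $\epsilon(a) = l$. As $\tau(a)$ is also such a lift, $\tau(a) = a$.
Finally $NI = 0$, so $I$ is an $S$-module, on which $a$ acts as the unit
$\alpha$.
\end{proof}

\section{Proof of the semidirect product theorem} \label{proof}

We return to the notation of Definition \ref{setup}, and read indices modulo
$n$. The maximal subfield $K$ splits $A$, and hence so does $E$. By Proposition
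\ref{dictionary}(b) we may assume $A = A_X$, where $X$ has dimension $n$ and
carries a twisted action $(u_g)$ with factor set $c$.

\subsection{The action of $\sigma$ and $\tau$}

\begin{Lem} \label{basis}
$X$ has a basis $x_0, \ldots, x_{n-1}$ with
\[
u_\sigma(x_i) \in E^* x_{i+1}, \qquad u_\tau(x_i) \in E^* x_{ri} .
\]
\end{Lem}

\begin{proof}
The $n$ maps $\phi_i = \sigma^i|_K$ are the $F$-embeddings of $K$ in $E$, and
they identify $K \otimes_F E$ with $E^n$. So $X$ is the direct sum of the
eigenspaces
\[
X_i = \{x \in X \mid \iota(k)x = \phi_i(k)x \text{ for all } k \in K\}.
\]
Elements of $A = A_X$ commute with $u_g$, so for $x \in X_i$,
\[
\iota(k)\, u_g(x) = u_g\big(\phi_i(k)x\big) = g(\phi_i(k))\, u_g(x).
\]
Now $\sigma\phi_i = \phi_{i+1}$ and
$\tau\phi_i = \sigma^{ri}\tau|_K = \phi_{ri}$. Therefore $u_\sigma$ maps $X_i$
onto $X_{i+1}$, and $u_\tau$ maps $X_i$ onto $X_{ri}$. In particular the $n$
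spaces $X_i$ have equal dimension, which must be $1$. Take any nonzero
$x_i \in X_i$.
\end{proof}

\subsection{Proof of the main theorem}

For $f = \sum f_i \rho^i \in \Lambda$, write $x^f = \prod x_i^{f_i}$, an element
of $E(X)_{\epsilon(f)}$. By Lemma \ref{basis},
\begin{equation} \label{monomials}
u_\sigma(x^f) \in E^* x^{\rho f}, \qquad u_\tau(x^f) \in E^* x^{\tau(f)} .
\end{equation}
Take $a$ as in Lemma \ref{lift}, and set
\[
y_i = x^{\rho^i a}, \qquad Y = E y_0 + \cdots + E y_{n-1} \subset E(X)_l .
\]

\emph{The $y_i$ are new homogeneous coordinates.} The ratios
$y_i/y_0 = x^{(\rho^i - 1)a}$ generate the multiplicative group
$\{x^f \mid f \in aI\}$. Since $aI = I$, this group contains every $x_i/x_0$.
Hence
\begin{equation} \label{same}
E(y_1/y_0, \ldots, y_{n-1}/y_0) = E(X)_0 .
\end{equation}
The right side has transcendence degree $n-1$ over $E$, so these $n-1$ ratios
are algebraically independent. Thus $\dim_E Y = n$, and (\ref{same}) identifies
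$E(Y)_0$ with $E(X)_0$.

\emph{The space $Y$ defines $A^l$.} Since $\tau(a) = a$, (\ref{monomials}) gives
$u_\sigma(y_i) \in E^* y_{i+1}$ and $u_\tau(y_i) \in E^* y_{ri}$. As $\sigma$
and $\tau$ generate $G$, it follows from (\ref{degree}) with $d = l$ that every
$u_g$ maps $Y$ onto itself, and that the restrictions form a twisted action on
$Y$ with factor set $c^l$. By Proposition \ref{dictionary}(a), $A_Y$ has degree
$n$ and class $l[A]$. That is, $A_Y \cong A^l$.

The actions of $G$ on $E(Y)_0$ and on $E(X)_0$ agree under (\ref{same}), since
in both of them $g$ extends its action on $E$ and sends $y_i/y_0$ to
$u_g(y_i)/u_g(y_0)$. Proposition \ref{dictionary}(c) now gives
\[
F(A^l) \cong (E(Y)_0)^G = (E(X)_0)^G \cong F(A),
\]
and Theorem \ref{main} is proved. \qed

\end{document}
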